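\documentclass[aps,prb,preprint]{revtex4-1}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Symmetries, Designs, and the Limits of Predicting Isolated Desynchronization in Complex Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Networks of oscillators often divide into synchronized clusters, and one cluster can lose synchrony while the others keep it. This isolated desynchronization is usually predicted from the symmetry group and the block-diagonalized variational equations. We determine how far such predictions can go. The deciding structure is a combinatorial design inside the cluster. For an explicit model on bipartite networks we prove that each design produces an isolated branch, and that without a design linearly stable clusters are pulled out of synchrony. We construct two networks with a common symmetry group and identical block-diagonalized equations, only one of which allows isolated desynchronization. Deciding whether a network allows it is NP-complete even when there are only two symmetry clusters, and is undecidable for periodic lattices. We also give an exact test that is exponential only in the number of modes confined to the cluster, and a polynomial-time criterion for a class of networks with abelian symmetry.
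\end{abstract}

\maketitle

The behavior of power grids, laser arrays and neural circuits depends on which of their parts move in step. When all nodes follow one trajectory, stability is settled by the master stability function \cite{MSF}. Pecora, Sorrentino, Hagerstrom, Murphy and Roy \cite{Pecora} extended this picture to clusters. They identified the clusters with the orbits of the symmetry group, split the variational equations into blocks using irreducible representations, and observed \emph{isolated desynchronization} (ID), in which some clusters break up and the rest survive. They explained ID by factoring the group into subgroups that move disjoint sets of nodes, and called clusters moved by the same factor \emph{intertwined}. Later work treated patterns of lower symmetry \cite{Sorrentino}, grouped clusters into independently synchronizable sets \cite{Cho}, and made the blocks as small as possible \cite{Zhang,Lodi}. Two tests for ID result. It is sufficient that a cluster be intertwined with no other, and it is necessary that it carry a transverse block of its own. Between the two, an exact answer has required a search through the synchrony patterns of the network \cite{Kamei,Aguiar,Neuberger,Lodi}. Some searches of this kind are NP-complete for unrestricted graphs \cite{Abiad}, but this leaves open whether symmetry, which simplifies the linear problem so much, also simplifies this one. Here we show that in general it does not. We identify what both tests miss, prove that it controls the outcome of a bifurcation, and show that no efficient test can be exact unless P${}={}$NP. We then give a class of symmetric networks for which an efficient exact test exists.

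We use the model of Ref.~\cite{Pecora},
\begin{equation}\label{model}
\dot{\bf x}_i={\bf F}({\bf x}_i)+\sigma\sum_j A_{ij}{\bf H}({\bf x}_j),\qquad i=1,\dots,N,
\end{equation}
where $A$ is the adjacency matrix of a connected, undirected, unweighted network. The clusters $C_1,\dots,C_M$ are the orbits of its symmetry group. We write $E_m$ for the diagonal projector onto $C_m$ and ${\bf 1}_T$ for the indicator of a set $T$. A partition of the nodes is \emph{equitable} if any two nodes in the same part have equally many neighbors in each part. These are exactly the synchrony patterns that are flow invariant for all ${\bf F}$ and ${\bf H}$ \cite{GST}. Each is also a stable state of some system: place its parts at different hyperbolic sinks of ${\bf F}$ and continue the equilibrium to small $\sigma$.

We therefore say that a cluster $C$ \emph{admits ID} if some equitable partition refines the clusters, splits $C$, and leaves every other cluster whole. The cluster need not fall into single nodes. In the experiment of Ref.~\cite{Pecora}, for instance, four nodes broke into two pairs.

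Let $B$ be the block of $A$ with columns in $C$ and rows outside $C$. We call a nonempty proper subset $T\subset C$ a \emph{design} if
\begin{equation}\label{design}
B\,({\bf 1}_T-\delta{\bf 1}_C)=0,\qquad \delta=|T|/|C| .
\end{equation}
Thus each outside node has the same fraction $\delta$ of its $C$-neighbors in $T$. By counting links in two ways, this is equivalent to $B{\bf 1}_T$ being constant on each cluster. If $C$ is intertwined with no other cluster, each outside node is joined to all of $C$ or to none of it, and every nonempty proper subset is a design.

To state an exact test, let $R$ be a union of clusters, disjoint from $C$, that must stay whole. For ID, $R$ is the entire rest of the network. Let $Z$ be the largest subspace that is invariant under $A$ and all $E_m$ and whose vectors vanish on $R$ and sum to zero on each cluster. It consists of the transverse modes that the variational equations never pass on to $R$. Let $d$ be the dimension of its restriction to $C$.

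\medskip\noindent{\bf Proposition 1.} \emph{Some equitable refinement of the clusters splits $C$ and leaves the clusters of $R$ whole if and only if there is a nonempty proper $T\subset C$ such that}
\emph{(i) ${\bf 1}_T-\delta{\bf 1}_C\in Z$, and}
\emph{(ii) the coarsest equitable refinement separating $T$ from $C\setminus T$ leaves the clusters of $R$ whole.}
\emph{This can be decided in time $2^d\,{\rm poly}(N)$. If $M\ge2$ and $C$ has no internal links, then $C$ admits ID if and only if it contains a design.}
\medskip

Splitting a part and then refining is the method of Neuberger, Sieben and Swift \cite{Neuberger}, who also connected it to design theory, and eigenvectors were used to locate patterns in Ref.~\cite{Aguiar}. Proposition 1 combines these ideas so that the exponent is $d$ rather than $|C|$. It is the starting point for the theorems below.

Two examples show that neither standard test is exact. First, take six nodes in a $2\times3$ array as the cluster $C$, and join each to a node for its row and a node for its column. This network has 11 nodes and three clusters. The arrays with zero row and column sums give two transverse modes confined to $C$, so the block test suggests ID. However, a design would make both $3\delta$ and $2\delta$ integers, which is impossible.

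Second, let $C$ consist of the 7-element subsets of a 14-element set, let $C'$ consist of the 6-element subsets, and join them by inclusion. The two clusters are intertwined, and no subgroup of symmetries splits $C$ while leaving $C'$ whole. Yet there is a family of 7-subsets that covers each 6-subset exactly four times \cite{Kreher}. It is a design with $\delta=1/2$, so $C$ admits ID. Related patterns that do not come from subgroups, based on Latin rectangles, appear in Ref.~\cite{Franci}.

Does the distinction matter at an actual bifurcation? Consider scalar nodes with $H(x)=x(1-x)$ and any smooth $F$ satisfying
\begin{equation}\label{osc}
F(x)=\mu x-x^3\ \ \text{for }|x|\le\tfrac14,\qquad F(x)=1-x\ \ \text{for }|x-1|\le\tfrac14 .
\end{equation}
Suppose the network is bipartite with $C$ as one side. The cluster state ${\bf s}$, with $x_i=0$ on $C$ and $x_i=1$ elsewhere, is an equilibrium for all $\mu$.

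\medskip\noindent{\bf Theorem 1.} \emph{Let $\sigma\neq0$ and $\ker B\ne0$. There are $\mu_0>0$ and a neighborhood ${\cal N}$ of ${\bf s}$, forward invariant for $|\mu|<\mu_0$, with the following properties.}

\emph{(a) The state ${\bf s}$ is stable for $\mu<0$. For $0<\mu<\mu_0$ its only unstable modes are those in $\ker B$, which are confined to $C$.}

\emph{(b) Each design $T$ gives a branch of equilibria, emerging from ${\bf s}$ for $\mu>0$, on which $C$ splits into $T$ and $C\setminus T$ and all other clusters stay synchronized. Near onset the branch is asymptotically stable if $1/3<\delta<2/3$.}

\emph{(c) Suppose there is no design and $0<\mu<\mu_0$. For almost every initial condition in ${\cal N}$, both the synchronization error of $C$ and the total error of the other clusters stay bounded away from zero as $t\to\infty$.}
\medskip

In both examples, then, only modes of $C$ become unstable. The second network has a stable isolated branch, whereas the first drags another cluster out of synchrony. That nonlinear terms can break a synchrony respected by the critical modes is known for hypernetworks \cite{Gracht}. Theorem 1 gives the exact condition under which this model can avoid it. The window $1/3<\delta<2/3$ is familiar from all-to-all systems \cite{GS}.

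Could a closer inspection of the blocks reveal a design? It cannot.

\medskip\noindent{\bf Theorem 2.} \emph{There are two networks on the same nodes, with the same two clusters $C$ and $C'$ and a common group of symmetries transitive on each cluster, whose quotient equations and finest block-diagonalized variational equations coincide for every ${\bf F}$, ${\bf H}$ and $\sigma$. The cluster $C$ admits ID in one network and not in the other.}
\medskip

Our main result extends this obstruction to every efficient method.

\medskip\noindent{\bf Theorem 3.} \emph{Given a network and its clusters, deciding whether a specified cluster $C$ admits ID is NP-complete. It remains so when all of the following hold:}

\emph{(a) The network is connected and bipartite, and its two sides are the only clusters.}

\emph{(b) A metabelian group of symmetries, transitive on each side, is supplied.}

\emph{(c) The clusters are intertwined, all finest blocks are at most $2\times2$, and some transverse block is confined to $C$.}

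\emph{(d) Either $C$ has a design with $\delta=1/2$, or it has no design.}
\medskip

By (c), the hard networks lie in the gap between the two standard tests, although their linear stability problem is elementary. By (d) and Theorem 1, it is NP-hard to predict whether the fixed model (\ref{osc}) has a stable isolated branch or loses both clusters at once.

The hard networks have large degrees. Lattices of bounded degree meet a different obstruction.

\medskip\noindent{\bf Theorem 4.} \emph{No algorithm decides, from the unit cell of a connected doubly periodic network with bounded degree and two clusters, whether a specified cluster admits ID. There is such a network in which a cluster admits ID, but never in a doubly periodic pattern.}
\medskip

Finally, symmetry does help when it is abelian. If an abelian group of symmetries is transitive on $C$, we may identify $C$ with a quotient of that group. The characters of $C$ are then its Fourier modes.

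\medskip\noindent{\bf Theorem 5.} \emph{Suppose that an abelian group of symmetries is transitive on $C$, and that the links inside $C$ form a graph with integer eigenvalues (for example, no links or all links). Then $C$ admits ID if and only if $B\chi=0$ for some nontrivial character $\chi$ of prime-power order.}
\medskip

Given the group, this can be checked in polynomial time. It also explains the 11-node example, where the two confined modes have order 6. Prime-power orders play a similar role in the tiling theory of Coven and Meyerowitz \cite{Coven}.

Together these results describe the relation between ID and symmetry that was asked about in Ref.~\cite{Pecora}. The blocks determine when a cluster state loses stability, but the survival of the other clusters depends on an arithmetic condition that the blocks do not record. The condition is tractable when few modes are confined to the cluster, and in the abelian setting of Theorem 5. It is NP-complete already for metabelian groups, which are extensions of one abelian group by another. We note that the hardness results concern worst cases, and that Theorem 1 concerns one model with steady clusters. We have not treated chaotic onset, or abelian clusters with arbitrary internal links.

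\section*{Construction of Two-Cluster Networks with Prescribed Transverse Modes.}

Here we prove Theorems 2 and 3. The difficulty is that all nodes of $C$ are equivalent, so none can stand for a particular variable of a formula. We store the formula in the choice of an invariant subspace, and arrange that any two-valued vector in that subspace must select a copy of it. Sets with distinct pairwise sums were used to prove clique and coloring problems hard on Cayley graphs \cite{Codenotti,Godsil}. We use such a set, from the double-error-correcting BCH code, in Fourier space. The encoding of constraints in a homogeneous structure is also influenced by the tiling constructions of Greenfeld and Tao \cite{GT}.

(1) \emph{The group.} Let $q$ be a power of 4. Put $K=\mathbb F_q^*$, $P=\mathbb F_q^2$, $\Omega=P\times K$ and $n_0=|\Omega|$. For $j\in K$ define a character of $P$ by
\[
\chi_j(p)=(-1)^{{\rm Tr}(jp_1+j^3p_2)},
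\]
where ${\rm Tr}$ is the trace to $\mathbb F_2$. For $\lambda\in K$ put $\lambda\cdot p=(\lambda p_1,\lambda^3p_2)$, so that $\chi_j(\lambda\cdot p)=\chi_{\lambda j}(p)$. The maps $(p,s)\mapsto(p+p_0,s)$ and $(p,s)\mapsto(\lambda\cdot p,\lambda s)$ generate a metabelian group ${\cal G}_0=P\rtimes K$ that is transitive on $\Omega$.

In characteristic two, $i^3+j^3=(i+j)^3+ij(i+j)$. For distinct $i,j\in K$, the pair $(i+j,\,i^3+j^3)$ therefore determines $ij$, and hence $\{i,j\}$. Since $ij(i+j)\neq0$, it is not of the form $(l,l^3)$. Thus \emph{the products $\chi_i\chi_j$ over unordered pairs $i\ne j$ are distinct from each other, from $1$, and from every $\chi_l$.}

(2) \emph{An invariant matrix.} Given an integer matrix $\Lambda$ indexed by $K\times K$, define an integer matrix on $\Omega$ by
\begin{equation}\label{Q}
Q=q^2I+Q',\qquad Q'_{(p,s),(p',s')}=\sum_{j\in K}(\Lambda-I)_{js,\,js'}\;\chi_j(p+p').
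\end{equation}
Translations leave $p+p'$ unchanged, and scalings only reindex $j$. Hence $Q$ is ${\cal G}_0$-invariant.

Every real function on $\Omega$ has a unique expansion $f=f_0+\sum_j u_j(js)\chi_j(p)$, where $u_j\in\mathbb R^K$ and each $f_0(\cdot,s)$ is orthogonal to all $\chi_j$. Orthogonality of characters gives
\[
Qf=q^2f_0+q^2\sum_j(\Lambda u_j)(js)\,\chi_j(p).
\]
Consequently
\begin{equation}\label{W}
\ker Q=W(\Lambda):=\Big\{\sum_j u_j(js)\chi_j(p)\ :\ \Lambda u_j=0\text{ for all }j\Big\}.
\end{equation}
Replacing $\Lambda$ by $\Lambda^T$ transposes $Q$, and $Q{\bf 1}=Q^T{\bf 1}=q^2{\bf 1}$.

(3) \emph{Two-valued modes.} Since $3$ divides $q-1$, the group $K$ has a subgroup $K_3$ of order three. Call its cosets \emph{slots}. Call $u\in\mathbb R^K$ a \emph{section} if in each slot one entry is $\pm1$ and the other two are zero.

\medskip\noindent{\bf Lemma.} \emph{If $\ker\Lambda$ contains a section, then $W(\Lambda)$ contains a function with values $\pm1$. If $W(\Lambda)$ contains a function with exactly two values, then $\ker\Lambda$ contains a nonzero vector with entries in $\{0,\pm1\}$.}
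\medskip

For the first claim take $f=\sum_{j\in K_3}u(js)\chi_j(p)$. For each $s$ exactly one term survives, so $f=\pm1$.

For the second, let $f$ have values $\alpha>\beta$. Each $f(\cdot,s)=\sum_jm_j\chi_j$ has mean zero, so $\alpha>0>\beta$ and no $f(\cdot,s)$ vanishes. Compare the coefficients of $\chi_i\chi_j$ in $f^2=(\alpha+\beta)f-\alpha\beta$. By step (1), $m_im_j=0$ for $i\neq j$. So exactly one $m_j$ is nonzero, and $|m_j|=\alpha=-\beta$. Since $m_j=u_j(js)$, every $u_j/\alpha$ has entries in $\{0,\pm1\}$, and at least one is nonzero.

(4) \emph{Removing the weights.} Let $\rho=\max|Q_{ab}|$, and let $r$ be the least prime above $150n_0+64\rho$. Put $c=(r-1)/2$ and $w_{ab}=Q_{ab}+c$, so that $r/4\le w_{ab}\le3r/4$. The matrix $w$ agrees with $Q$ on the functions of mean zero, preserves that space, and multiplies constants by $\Delta=q^2+cn_0$. Hence $\ker w=W(\Lambda)$.

Define subsets of $\mathbb Z_r$ with $|S_{ab}|=w_{ab}$ by
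\[
S_{aa}=\{0,1,\dots,w_{aa}-1\},\qquad S_{ab}=\{\lfloor lr/w_{ab}\rfloor:0\le l<w_{ab}\}\quad(a\ne b).
\]
Let $B_0$ be the 0/1 matrix on $\Omega\times\mathbb Z_r$ whose entry in row $(a,\alpha)$ and column $(b,\beta)$ is 1 when $\beta-\alpha\in S_{ab}$. We claim that $\ker B_0$ consists of the functions in $W(\Lambda)$, extended to be independent of $\beta$.

Put $\zeta=e^{2\pi i/r}$ and $\hat S_{ab}=\sum_{\gamma\in S_{ab}}\zeta^\gamma$. Then
\begin{equation}\label{dom}
|\hat S_{aa}|=\frac{\sin(\pi w_{aa}/r)}{\sin(\pi/r)}\ge\frac{r}{\pi\sqrt2}>33n_0,\qquad |\hat S_{ab}|\le2\pi\quad(a\neq b).
\end{equation}
The second bound holds because the terms of $\hat S_{ab}$ lie within $2\pi/r$ of the $w_{ab}$-th roots of unity, which sum to zero. Thus $\hat S$ is strictly diagonally dominant.

The kernel of $B_0$ has a rational basis, so let $f$ be rational with $B_0f=0$. The vector $\phi(b)=\sum_\beta f(b,\beta)\zeta^{-\beta}$ satisfies $\hat S\phi=0$, and so vanishes. Because $r$ is prime, the only rational relations among the $r$-th roots of unity are multiples of their sum. Hence $f(b,\beta)$ is independent of $\beta$. On such functions $B_0$ acts as $w$, which proves the claim.

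(5) \emph{The network.} Let $C=\Omega\times\mathbb Z_r$, let $C'$ consist of two copies of the same set, and let $B$ be $B_0$ stacked on itself. There are no other links. The network is connected because $\{0,1\}\subset S_{aa}$ and no $S_{ab}$ is empty.

The metabelian group ${\cal G}_0\times\mathbb Z_r\times\mathbb Z_2$ acts by symmetries and is transitive on each side. The degrees are $2\Delta$ on $C$ and $\Delta$ on $C'$, so these two sets are the orbits of the full symmetry group. They are intertwined, since a node of $C'$ is joined to some but not all of $C$. The singular value decomposition of $B$ reduces the variational equations to blocks of size at most $2\times2$, and the blocks confined to $C$ span $\ker B$.

A two-valued vector in $\ker B$ has mean zero, so it is a multiple of some ${\bf 1}_T-\delta{\bf 1}_C$. By Proposition 1 and step (4), \emph{$C$ admits ID exactly when $W(\Lambda)$ contains a two-valued function.}

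(6) \emph{Encoding a formula.} Positive one-in-three satisfiability asks for $y_1,\dots,y_n\in\{0,1\}$ with $y_i+y_j+y_k=1$ for each triple in a given list. It is NP-complete \cite{Schaefer}. Take the least $q$ that gives at least $2n+1$ slots, so that $q=O(n)$.

For real $y_0,\dots,y_n$ define $u(y)\in\mathbb R^K$ as follows. For each $i\ge1$ fill two slots with
\begin{equation}\label{slots}
(y_i,\ y_0-y_i,\ 0)\qquad\text{and}\qquad(2y_i-y_0,\ 0,\ 0),
\end{equation}
and fill each remaining slot with $(y_0,0,0)$. Let $U$ be the space of all $u(y)$ with $y_i+y_j+y_k=y_0$ for each listed triple. Each $y_i$ is a coordinate of $u$, so $U=\ker L$ for an explicit integer matrix $L$ with entries at most 2 in modulus. Put $\Lambda=L^TL$. Then $\ker\Lambda=U$, and $U\ne0$ because it contains the vector with $y_0=3$ and all other $y_i=1$.

A satisfying assignment, with $y_0=1$, gives a section in $U$. By the Lemma it gives a design with $\delta=1/2$.

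Conversely, suppose there is a design. By the Lemma, $U$ contains a nonzero $u(y)$ with entries in $\{0,\pm1\}$. If $y_0=0$, then both $y_i$ and $2y_i$ lie in $\{0,\pm1\}$, which forces $u=0$. So after a change of sign $y_0=1$. Now $y_i$ and $2y_i-1$ lie in $\{0,\pm1\}$, so $y_i\in\{0,1\}$ and the formula is satisfied.

The numbers $n_0$, $\rho$ and $r$ are polynomially bounded, and the network can be built in polynomial time. The problem lies in NP because an equitable partition can be checked by counting. This proves Theorem 3.

(7) \emph{Two networks with the same blocks.} Take $q=4$, so that there is a single slot, and
\[
\Lambda=\begin{pmatrix}0&-2&0\\0&1&0\\0&0&1\end{pmatrix}.
\]
Build one network from $B_0$ and a second from $B_0^T$. The transpose has the sets $-S_{ba}$, which also obey Eq.~(\ref{dom}), so its kernel is given by $W(\Lambda^T)$. The kernel of $\Lambda$ is spanned by the section $(1,0,0)$. The kernel of $\Lambda^T$ is spanned by $(1,2,0)$ and contains no nonzero vector with entries in $\{0,\pm1\}$. Hence $C$ admits ID in the first network only.

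The group of step (5) acts identically on both networks. They have the same cluster sizes, degrees and singular values. Orthogonal changes of basis within the clusters therefore bring their variational equations to the same form. This proves Theorem 2.

\begin{thebibliography}{99}
\bibitem{MSF} L. M. Pecora and T. L. Carroll, ``Master stability functions for synchronized coupled systems,'' Phys. Rev. Lett. {\bf 80}, 2109 (1998).
\bibitem{Pecora} L. M. Pecora, F. Sorrentino, A. M. Hagerstrom, T. E. Murphy, and R. Roy, ``Symmetries, cluster synchronization, and isolated desynchronization in complex networks,'' arXiv:1309.6605; revised version in Nat. Commun. {\bf 5}, 4079 (2014).
\bibitem{Sorrentino} F. Sorrentino, L. M. Pecora, A. M. Hagerstrom, T. E. Murphy, and R. Roy, ``Complete characterization of the stability of cluster synchronization in complex dynamical networks,'' Sci. Adv. {\bf 2}, e1501737 (2016).
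\bibitem{Cho} Y. S. Cho, T. Nishikawa, and A. E. Motter, ``Stable chimeras and independently synchronizable clusters,'' Phys. Rev. Lett. {\bf 119}, 084101 (2017).
\bibitem{Zhang} Y. Zhang and A. E. Motter, ``Symmetry-independent stability analysis of synchronization patterns,'' SIAM Rev. {\bf 62}, 817 (2020).
\bibitem{Lodi} M. Lodi, F. Sorrentino, and M. Storace, ``One-way dependent clusters and stability of cluster synchronization in directed networks,'' Nat. Commun. {\bf 12}, 4073 (2021).
\bibitem{Kamei} H. Kamei and P. J. A. Cock, ``Computation of balanced equivalence relations and their lattice for a coupled cell network,'' arXiv:1211.6334.
\bibitem{Aguiar} M. A. D. Aguiar and A. P. S. Dias, ``The lattice of synchrony subspaces of a coupled cell network: characterization and computation algorithm,'' J. Nonlinear Sci. {\bf 24}, 949 (2014).
\bibitem{Neuberger} J. M. Neuberger, N. Sieben, and J. W. Swift, ``Invariant synchrony subspaces of sets of matrices,'' arXiv:1908.05797.
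\bibitem{Abiad} A. Abiad, C. Hojny, and S. Zeijlemaker, ``Characterizing and computing weight-equitable partitions of graphs,'' arXiv:2109.03005.
\bibitem{GST} M. Golubitsky, I. Stewart, and A. T\"or\"ok, ``Patterns of synchrony in coupled cell networks with multiple arrows,'' SIAM J. Appl. Dyn. Syst. {\bf 4}, 78 (2005).
\bibitem{Kreher} D. L. Kreher and S. P. Radziszowski, ``The existence of simple 6-(14,7,4) designs,'' J. Combin. Theory A {\bf 43}, 237 (1986).
\bibitem{Franci} A. Franci, M. Golubitsky, I. Stewart, A. Bizyaeva, and N. E. Leonard, ``Breaking indecision in multi-agent, multi-option dynamics,'' arXiv:2206.14893.
\bibitem{Gracht} S. von der Gracht, E. Nijholt, and B. Rink, ``Higher-order interactions lead to `reluctant' synchrony breaking,'' Proc. R. Soc. A {\bf 480} (2024).
\bibitem{GS} M. Golubitsky and I. Stewart, \emph{The Symmetry Perspective} (Birkh\"auser, Basel, 2002).
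\bibitem{Coven} E. M. Coven and A. Meyerowitz, ``Tiling the integers with translates of one finite set,'' J. Algebra {\bf 212}, 161 (1999).
\bibitem{Codenotti} B. Codenotti, I. Gerace, and S. Vigna, ``Hardness results and spectral techniques for combinatorial problems on circulant graphs,'' Linear Algebra Appl. {\bf 285}, 123 (1998).
\bibitem{Godsil} C. Godsil and B. Rooney, ``Hardness of computing clique number and chromatic number for Cayley graphs,'' arXiv:1502.00965.
\bibitem{GT} R. Greenfeld and T. Tao, ``A counterexample to the periodic tiling conjecture,'' Ann. of Math. {\bf 200}, 301 (2024).
\bibitem{Schaefer} T. J. Schaefer, ``The complexity of satisfiability problems,'' in \emph{Proc. 10th ACM Symposium on Theory of Computing} (1978), p.~216.
\bibitem{BCN} A. E. Brouwer, A. M. Cohen, and A. Neumaier, \emph{Distance-Regular Graphs} (Springer, Berlin, 1989), Sec.~9.1.
\bibitem{LW} D. Livingstone and A. Wagner, ``Transitivity of finite permutation groups on unordered sets,'' Math. Z. {\bf 90}, 393 (1965).
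\bibitem{Cameron} P. J. Cameron, \emph{Permutation Groups} (Cambridge University Press, 1999).
\bibitem{BM} R. K. Brayton and J. K. Moser, ``A theory of nonlinear networks. I,'' Quart. Appl. Math. {\bf 22}, 1 (1964).
\bibitem{Berger} R. Berger, ``The undecidability of the domino problem,'' Mem. Amer. Math. Soc. {\bf 66} (1966).
\end{thebibliography}

\newpage
\section*{Supplementary Information}

{\bf The exact test (Proposition 1).} Suppose a refinement of the required kind exists. Consider the vectors that are constant on its parts and sum to zero on each cluster. They vanish on $R$. They form a space invariant under $A$ and the $E_m$, because both partitions are equitable and $A$ is symmetric. So they lie in $Z$, and any part $T\subset C$ satisfies (i). The partition in (ii) is at least as coarse as the given one, so (ii) also holds. Conversely, (ii) supplies the required refinement.

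The space $Z^\perp$ is generated under $A$ and the $E_m$ by the cluster indicators and the unit vectors of $R$. It has a basis obtained by applying products of at most $N$ of these matrices to the generators, so $Z$ is computable in polynomial time. Any ${\bf 1}_T$ satisfying (i) lies in a known space of dimension $d+1$, and is determined there by $d+1$ suitable coordinates. We try all $2^{d+1}$ choices of these coordinates, and check (ii) by color refinement.

For ID, condition (i) implies Eq.~(\ref{design}), since $A({\bf 1}_T-\delta{\bf 1}_C)$ lies in $Z$ and so vanishes outside $C$. If $C$ has no internal links and $T$ is a design, then $T$, $C\setminus T$ and the other clusters already form an equitable partition.

\medskip
{\bf The inclusion network.} A symmetry preserves the two sides, which have different sizes. It is determined by its action on the 6-subsets, where it preserves the relation of having a common neighbor. That relation defines the Johnson graph $J(14,6)$, whose symmetry group is $S_{14}$ \cite{BCN}. A group of degree $v$ that is transitive on $k$-subsets, with $5\le k\le v/2$, is $k$-transitive \cite{LW}. The only finite 6-transitive groups are symmetric or alternating \cite{Cameron}. Hence any subgroup transitive on $C'$ contains $A_{14}$ and is also transitive on $C$.

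\medskip
{\bf The bifurcation (Theorem 1).} Write $x$ for the states on $C$ and $1+z$ for the others. In the box $|x_i|,|z_j|\le1/4$ the equations are
\[
\dot x=\mu x-x^3-\sigma B^T\tilde h(z),\qquad \dot z=-z+\sigma Bh(x),
\]
where $h(x)=x-x^2$ and $\tilde h(z)=z+z^2$ act entrywise.

\emph{Part (a).} At the origin, each nonzero singular value $\tau$ of $B$ gives a $2\times2$ block with trace $\mu-1$ and determinant $\sigma^2\tau^2-\mu$. The remaining eigenvalues are $\mu$ on $\ker B$ and $-1$ on $\ker B^T$. This gives (a), and shows that ${\bf s}$ is hyperbolic for small $\mu>0$.

\emph{The neighborhood.} For $V=\sum_i(x_i^2/2-x_i^3/3)+\sum_j(z_j^2/2+z_j^3/3)$ the coupling terms cancel, and
\[
\dot V=\sum_i x_i^2(1-x_i)(\mu-x_i^2)-\sum_jz_j^2(1+z_j).
\]
Let ${\cal N}$ be a small sublevel set of $V$ inside the box. On its boundary $\dot V<0$ at $\mu=0$, and hence for small $|\mu|$. So ${\cal N}$ is forward invariant. We choose ${\cal N}$ and $\mu_0\le1/8$ small enough that all velocities in ${\cal N}$ are at most $1/8$ in modulus.

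\emph{Convergence.} We use a function of Brayton--Moser type \cite{BM}, written in the original variables with sums over all nodes:
\[
{\cal P}=\sum_i\int^{x_i}\!FH'+\frac\sigma2\sum_{i,j}A_{ij}H(x_i)H(x_j),\qquad
{\cal L}=\frac12\sum_i|H'(x_i)|\dot x_i^2-\frac12{\cal P}.
\]
We have $\dot{\cal P}=\sum_iH'(x_i)\dot x_i^2$. Since $H'$ has opposite signs at the two ends of each link, the cross terms in $\dot{\cal L}$ cancel. Using $H''=-2$,
\[
\dot{\cal L}=\sum_i|H'(x_i)|\,\dot x_i^2\Big[F'(x_i)-\tfrac12\,{\rm sgn}\,H'(x_i)-\frac{\dot x_i}{H'(x_i)}\Big].
\]
Here $|H'|\ge1/2$, so each bracket is at most $\tfrac18-\tfrac12+\tfrac14<0$. By LaSalle's principle, every trajectory in ${\cal N}$ has a connected limit set consisting of equilibria.

\emph{Equilibria with the other clusters synchronized.} For $C_m\ne C$, let each node of $C$ have $d_m$ neighbors in $C_m$, and each node of $C_m$ have $d_m'$ neighbors in $C$. Put
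\[
g(\eta)=\sigma\sum_md_m\tilde h(\sigma d_m'\eta),\qquad \kappa=g'(0)=\sigma^2\sum_md_md_m'>0 .
\]
At any equilibrium $z=\sigma Bh(x)$. If $z$ is constant on each cluster, summing over $C_m$ gives $z=\sigma d_m'\bar h$ there, where $\bar h$ is the mean of $h(x_i)$ over $C$. Then
\begin{equation}\label{cubic}
\mu x_i-x_i^3=g(\bar h)\quad\text{for all }i\in C .
\end{equation}
Within the box, $g(\bar h)/\bar h\ge3\kappa/4$ whenever $\bar h\ne0$.

\emph{Part (b).} Put $x_i=a$ on $T$ and $x_i=b$ on $C\setminus T$. Since $T$ is a design, $\sigma Bh(x)$ is constant on each cluster. For $a\neq b$, Eq.~(\ref{cubic}) becomes
\[
\mu=a^2+ab+b^2,\qquad ab(a+b)=g\big(\delta h(a)+(1-\delta)h(b)\big).
\]
Write $a=e+(1-\delta)\epsilon$ and $b=e-\delta\epsilon$. At the origin, the difference of the two sides of the second equation has derivative $\pm\kappa$ in $e$ and $0$ in $\epsilon$. The implicit function theorem gives $e=O(\epsilon^2)$. Up to terms $O(\epsilon^3)$,
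\[
\mu=(1-3\delta+3\delta^2)\epsilon^2,\qquad F'(a)=(3\delta-2)\epsilon^2,\qquad F'(b)=(1-3\delta)\epsilon^2 .
\]
The first coefficient is positive, so the branch exists for small $\mu>0$. For $1/3<\delta<2/3$ the other two are negative. Along the linearized flow, the positive form $\sum_ih'(x_i)\xi_i^2+\sum_j\tilde h'(z_j)\eta_j^2$ of the perturbation $(\xi,\eta)$ has derivative
\[
2\sum_ih'(x_i)F'(x_i)\xi_i^2-2\sum_j\tilde h'(z_j)\eta_j^2 .
\]
This is negative definite, so the branch is asymptotically stable.

\emph{Part (c).} Suppose there is no design. Take an equilibrium in ${\cal N}$ at which the other clusters are synchronized. By Eq.~(\ref{cubic}) the $x_i$ take at most three values.

If they take one value $a\neq0$, then $\mu-a^2=g(h(a))/a\ge9\kappa/16$, which fails for small $\mu$. If they take two values, then $B{\bf 1}_T$ is constant on each cluster for a level set $T$, because $h$ is injective in the box. This would be a design.

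Suppose they take three values $a_1,a_2,a_3$. These are all the roots of the cubic, so $\sum a_l=0$, $\sum a_l^2=2\mu$ and $g(\bar h)=-a_1a_2a_3=O(\mu^{3/2})$. Let ${\bf h}=(h(a_1),h(a_2),h(a_3))$, and let ${\boldsymbol\nu}$ list the fractions of $C$ in the three level sets. The level sets are not designs, so two nodes of some other cluster have different neighbor counts in them. The difference of these counts is an integer vector ${\bf n}\ne0$ with ${\bf n}\cdot{\bf 1}=0$. We then have
\[
{\bf n}\cdot{\bf h}=0,\qquad{\boldsymbol\nu}\cdot{\bf h}=\bar h=O(\mu^{3/2}),\qquad{\bf 1}\cdot{\bf h}=-2\mu,\qquad|{\bf h}|\ge\tfrac34\sqrt{2\mu}.
\]
Only finitely many pairs $({\bf n},{\boldsymbol\nu})$ can occur, so the following estimates are uniform. The vectors ${\bf n}$ and ${\boldsymbol\nu}$ are independent, since ${\boldsymbol\nu}\cdot{\bf 1}=1$. If ${\bf 1}$ lies in their span, then $2\mu=O(\mu^{3/2})$. If it does not, then $|{\bf h}|=O(\mu)$. Both are impossible for small $\mu$.

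Thus ${\bf s}$ is the only equilibrium in ${\cal N}$ with the other clusters synchronized. It is also the only one with $C$ synchronized, because $z=\sigma Bh(x)$. Since ${\bf s}$ is isolated, the remaining equilibria form a compact set on which both errors are positive. Each limit set either equals $\{{\bf s}\}$ or lies in that set. The stable manifold of ${\bf s}$ has measure zero, which proves (c).

\medskip
{\bf Periodic lattices (Theorem 4).} Wang tiles are unit squares with colored edges, to be placed on $\mathbb Z^2$ so that adjacent colors match. It is undecidable whether a finite set of them tiles the plane, and some sets tile it but never doubly periodically \cite{Berger}.

Given $n$ tiles, place a copy of the slots of step (6) at each site $v\in\mathbb Z^2$, with variables $y_0(v),\dots,y_n(v)$. Keep the equations that define $u(y)$, and replace the clause equations by the following:

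(i) $y_0$ is equal at adjacent sites, and $\sum_{i\ge1}y_i(v)=y_0(v)$.

(ii) For each color and each pair of adjacent sites, the sum of $y_i$ over the tiles showing that color on the common edge is the same from both sides.

\noindent As in step (6), a tiling gives a solution that is a section at every site, and a nonzero solution with entries in $\{0,\pm1\}$ gives a tiling.

These equations are the translates of finitely many integer forms $\ell_0,\dots,\ell_k$, each involving a site and its nearest neighbors. Let $D$ be an integer exceeding the sum of the absolute coefficients of every form. On vectors with entries in $\{0,\pm1\}$, the form $\sum_iD^i\ell_i$ vanishes only if all $\ell_i$ do. Let $\Lambda$ act on functions on $\mathbb Z^2\times K$ by placing this form in one coordinate of each site and zero in the others.

Define $Q$ on $\mathbb Z^2\times\Omega$ by Eq.~(\ref{Q}), with $(v,js)$ and $(v',js')$ as the indices of $\Lambda-I$. Equation~(\ref{W}) and the Lemma hold with the same proofs, applied site by site. In step (4), put $w=Q+c$ within a site, $w=Q+c'$ between adjacent sites, where $c'=\lfloor r/16\rfloor$, and no links otherwise. All these weights lie between 2 and $3r/4$.

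If $w\phi=0$ with $\phi$ bounded, then the site averages $\bar\phi$ satisfy
\[
(q^2+cn_0)\,\bar\phi(v)+c'n_0\sum_{v'\sim v}\bar\phi(v')=0 .
\]
Since $4c'<c$, taking the supremum gives $\bar\phi=0$. So $w$ and $Q$ have the same bounded kernel. Each row of $\hat S$ has fewer than $5n_0$ nonzero off-diagonal entries, and $10\pi<33$. By Eq.~(\ref{dom}), $\hat S$ is therefore injective on bounded functions, and the claim of step (4) holds for bounded rational $f$.

Step (5) now gives a connected periodic network of bounded degree with two clusters. The cluster $C$ admits ID exactly when some nonempty proper $T\subset C$ contains the same number $\delta\Delta$ of neighbors of every node of $C'$, where $\Delta$ is the degree in $C'$. Equivalently, ${\bf 1}_T-\delta{\bf 1}_C$ is a bounded, rational, two-valued vector in $\ker B$. By the Lemma this happens exactly when the tiles tile the plane. A doubly periodic $T$ gives doubly periodic $u_j$, and hence a doubly periodic tiling. Both statements follow.

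\medskip
{\bf Abelian symmetry (Theorem 5).} The complex kernel of $B$ is invariant under the group, so it is spanned by characters.

Suppose $C$ admits ID. Then $f={\bf 1}_T-\delta{\bf 1}_C\in\ker B$ for some $T$ with $0<\delta<1$. Assume that $\ker B$ contains no nontrivial character of prime-power order. For a prime $p$ dividing $|C|$, let $C^{(p)}$ be the subgroup of elements of order prime to $p$. Averaging $f$ over the cosets of $C^{(p)}$ retains only the characters whose order is a power of $p$. These are absent from $f$, as is the trivial character, so the average vanishes. Hence $\delta|C^{(p)}|$ is an integer for every $p$. The numbers $|C^{(p)}|$ have greatest common divisor 1, so $\delta$ is an integer, which is a contradiction.

Conversely, let $B\chi=0$ with $\chi$ of order $p^k$, $k\ge1$. Write $\chi(i)=\exp(2\pi\sqrt{-1}\,\ell(i)/p^k)$, where $\ell$ maps $C$ onto $\mathbb Z_{p^k}$. Take $T=\ell^{-1}\{0,\dots,p^{k-1}-1\}$, so that $\delta=1/p$. The Fourier transform of this interval vanishes at the nonzero multiples of $p$. So $f={\bf 1}_T-\delta{\bf 1}_C$ is a combination of the characters $\chi^m$ with $p\nmid m$, which are the Galois conjugates of $\chi$.

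Since $B$ is rational, all these characters lie in $\ker B$. The internal adjacency matrix of $C$ commutes with the group, so it multiplies $\chi$ by an eigenvalue, which is an integer. By conjugation it multiplies every $\chi^m$ by the same integer. Thus $f$, extended by zero, is an eigenvector of $A$. The span of ${\bf 1}_T$ and the cluster indicators is then invariant under $A$, so splitting $C$ into $T$ and $C\setminus T$ gives an equitable partition.

\end{document}
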